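# Decoupling of amplitude and phase in Bohmian mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write a solution of the Schrödinger equation with a density-dependent potential $V(\rho)$ as $Re^{iS}$ and ask when $R$ satisfies the stationary equation by itself. We assume that $V$ is nonconstant and meromorphic in $\log\rho$. The dimension $n$ is arbitrary, and no symmetry or decay is imposed. If $V$ is not a quartic polynomial, the only such states are boosted standing waves, unless $V$ is a constant plus a multiple of $\rho^{2/k}$ with $k\in\{1,\dots,n\}$. For these powers exactly two further local families occur. We also settle the pure quartic potential, and we allow a time-dependent energy for the other positive powers. For the Klein–Gordon equation we show that, outside an explicit list of nonlinearities, the phase satisfies the wave equation whenever the amplitude satisfies the field equation. This implication fails for the linear equation.

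## 1. Introduction

In Bohm's theory [1] the phase of $\psi=Re^{iS}$ obeys a Hamilton–Jacobi equation, and the amplitude enters it through the quantum potential. Arbab [2] proposed that the two decouple when the potential depends only on $R$. He assumed that $R^2S$ is conserved along trajectories and separated variables. This gave a stationary Schrödinger equation for $R$ and a classical equation for $S$. He also stated that the phase of a Klein–Gordon field satisfies the wave equation whenever the amplitude satisfies the Klein–Gordon equation. The separation is an extra assumption, since both sides depend on the same variables, and [2] does not determine which wave functions obey it.

Particular cases are known. Hojman and Asenjo [3] cancel an external potential against the quantum potential in one dimension, for a linear or quadratic phase. Yehorchenko [4] classified the substitutions $e^{if}\varphi(\omega)$ that reduce the equation with an arbitrary nonlinearity to an ordinary differential equation in two and three dimensions. Radial solutions for power nonlinearities are constructed in [5], and pseudo-conformal solutions are classical [6]. For the linear wave equation in three dimensions, Friedlander [7] showed that exact ray solutions have Dupin cyclides as fronts. We take from that theory the idea of asking whether a curvature is constant along its own direction.

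Here we classify the decoupled states with no ansatz and no conservation hypothesis. Along a trajectory the quantum potential is a rational function of time without residues, and its poles restrict both $V$ and $S$.

Section 2 states the results for the Schrödinger equation. Sections 3 and 4 develop the tools, and Sections 5–7 give the proofs. Section 8 treats the Klein–Gordon equation.

## 2. Bohmian nonlinear Schrödinger equation

Set $\hbar$ and the mass equal to one. Let $\psi=Re^{iS}$, with $R>0$ and $S$ smooth, solve

$$i\psi_t=-\tfrac12\Delta\psi+V(\rho)\psi,\qquad \rho=R^2, \tag{1}$$

on a connected open set $\Omega\subset\mathbb R^n\times\mathbb R$. With $V_Q=-\Delta R/2R$, this means

$$S_t+\tfrac12|\nabla S|^2+V+V_Q=0,\qquad \rho_t+\nabla\cdot(\rho\nabla S)=0. \tag{2}$$

We call $\psi$ *decoupled* if

$$-\tfrac12\Delta R+V(R^2)R=\varepsilon R \tag{3}$$

for a constant $\varepsilon$. This is eq.(10) of [2], with $\varepsilon=-E$. It says that $V+V_Q=\varepsilon$, so every Bohmian particle moves uniformly.

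If $\nabla^2S\equiv0$, then $\nabla S$ is a constant vector $v$, and $R$ is locally a function of $x-vt$. We call such a state a *boosted standing wave*. Two states are *equivalent* if they differ by a rotation, translations in space and time, a Galilean boost and a constant phase.

We call $V$ *admissible* if it is real analytic and nonconstant on $(0,\infty)$, and $s\mapsto V(e^s)$ extends meromorphically to $\mathbb C$. Examples are nonconstant finite sums of real powers, $\log\rho$, $\rho/(1+\rho)$ and $1-e^{-\rho}$.

**Theorem 1.** *Let $V$ be admissible and not a polynomial of degree four. A decoupled state other than a boosted standing wave exists if and only if*

$$V=\varepsilon+g\rho^{2/k},\qquad g\ne0,\quad k\in\{1,\dots,n\}.$$

*In that case, near each point of an open dense subset of $\{\nabla^2S\neq0\}$, the state is equivalent to one of*

$$\psi=|t|^{-k/2}\,b(x'/t)\,e^{i(|x'|^2/2t-\varepsilon t)},\qquad \Delta b=2g\,b^{1+4/k}, \tag{4}$$

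$$\psi=r^{-k/2}\,b(x'/r)\,e^{i(cr-c^2t/2-\varepsilon t)},\qquad \Delta_{\mathbb S^k}b-\tfrac{k(k-2)}4\,b=2g\,b^{1+4/k}. \tag{5}$$

*In eq.(4), $x'=(x_1,\dots,x_k)$. In eq.(5), $k<n$, $x'=(x_1,\dots,x_{k+1})$, $r=|x'|$ and $c\neq0$. If $\Omega=\mathbb R^n\times I$ for an interval $I$, only boosted standing waves occur.*

For example, the cubic equation has only boosted standing waves in one dimension. The cubic–quintic, saturable and logarithmic equations have only these in every dimension.

**Theorem 2.** *Let $2(V-\varepsilon)=\sum_{j=0}^4\gamma_j\rho^j$ with $\gamma_4\ne0$. A decoupled state with $\nabla^2S$ of rank one exists if and only if $\gamma_4>0$, $\gamma_0=\gamma_1=0$, and either*

$$64\gamma_2\gamma_4=15\gamma_3^2,\qquad\text{or}\qquad \gamma_3=0,\ \gamma_2>0,\ n\ge2.$$

*If $\gamma_1=\gamma_2=\gamma_3=0$, higher rank is impossible. Near each point of an open dense subset of $\{\nabla^2S\ne0\}$, the state is then equivalent to*

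$$\psi=b\,|D|^{-1/2}\exp i\Big(\frac{D^3-t^3}{3w^2}-\frac{tx_1}{w}-\varepsilon t\Big),\qquad D^2=t^2+2wx_1, \tag{6}$$

*where $b>0$ and $w$ are constants with $5w^2=4\gamma_4b^8$.*

Uniform motion of the particles requires only that $V+V_Q$ be independent of $x$. The next result covers this weaker condition.

**Theorem 3.** *Let $V=g\rho^\kappa$ with $g\neq0$, $\kappa>0$ and $\kappa\ne4$. Suppose that eq.(3) holds with $\varepsilon=\varepsilon(t)$. Near each point of an open dense subset of $\Omega$, one of the following holds.*

1. *$\varepsilon$ is constant, and Theorem 1 applies.*
2. *$R$ depends only on $t$, and $S$ is a polynomial of degree at most two in $x$.*
3. *$\kappa=2/k$, and for some constant $\omega$ the state is equivalent to the pseudo-conformal solution*

$$|t|^{-k/2}b(x'/t)\,e^{i(|x'|^2/2t+\omega/t)},\qquad -\tfrac12\Delta b+gb^{1+4/k}=\omega b,\qquad x'\in\mathbb R^k.$$

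## 3. Quantum potential along a trajectory

In Sections 3–7 we multiply $\psi$ by $\exp(i\int\varepsilon\,dt)$. Then eq.(2) becomes

$$S_t+\tfrac12|\nabla S|^2=0,\qquad \rho_t+\nabla\cdot(\rho\nabla S)=0, \tag{7}$$

and eq.(3) becomes $G=F(\rho)$, where $G=\Delta R/R$ and $F=2(V-\varepsilon)$.

Place the time origin at the point under study, and put $S_0=S(\cdot,0)$ and $a=R(\cdot,0)$. Let $\lambda_j(y)$ be the eigenvalues of $\nabla^2S_0$, with orthonormal eigenvectors $e_j$. The trajectories, or rays, are $x=y+t\nabla S_0(y)$. Along them,

$$\rho=a(y)^2/J,\qquad J=\prod_jd_j,\qquad d_j=1+t\lambda_j.$$

The distinct roots $t_1,\dots,t_\ell$ of $J$ are the *focal times*. They are real. We denote their multiplicities by $m_i$.

We work near *regular* points $y$. At these the rank and the multiplicities are locally constant, and for each simple eigenvalue $e_j\lambda_j$ is locally either nowhere zero or identically zero. Regular points form an open dense set. Identities between rational functions of $t$ will be used for all complex $t$.

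**Lemma 1.** *For any solution of eq.(7), the following hold on a regular ray.*

(a) *$G$ is rational in $t$, with poles only at focal times. As $t\to\infty$, it tends to $\Delta_0a_\infty/a_\infty$. Here $a_\infty=a\prod_{\lambda_j\neq0}|\lambda_j|^{-1/2}$, and $\Delta_0$ is the Laplacian of the level sets of $\nabla S_0$.*

(b) *At each $t_i$ there are two alternatives. Either $t_i$ is constant along its eigenspace and the pole has order at most two, or $m_i=1$ and*

$$G=\tfrac54\,\delta_i^2\,(t-t_i)^{-4}+\cdots,\qquad \delta_i=\lambda^{-1}e\,t_i\ne0,$$

*where $\lambda=-1/t_i$ and $e$ is its unit eigenvector.*

(c) *All residues of $G$ vanish.*

*Proof.* Put $u=\log R$. At time $t$, the spatial derivative in the direction $e_j$ is $d_j^{-1}e_j$. The components of $\nabla u$ are therefore

$$u_j=\frac1{d_j}\Big(e_j\log a-\frac t2\sum_l\frac{e_j\lambda_l}{d_l}\Big),$$

and

$$G=\sum_j\Big[u_j^2+\frac{e_ju_j}{d_j}+u_j\sum_l\frac{\langle\nabla_{e_l}e_j,e_l\rangle}{d_l}\Big]. \tag{8}$$

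As $t\to\infty$, we have $u_j\to0$ if $\lambda_j\ne0$, and $u_j\to e_j\log a_\infty$ otherwise. The same limits hold after differentiation in $y$. This proves (a).

For (b), put $d=1+t\lambda$. Suppose that $e,e'$ are orthonormal eigenvectors for $\lambda$. Then $\nabla^3S_0(X,e,e')=0$ for every $X$, so $e\lambda=\nabla^3S_0(e,e',e')=0$. Thus a multiple eigenvalue is constant along its eigenspace.

Whenever $\lambda$ is constant along its eigenspace, every $u_j$ has at most a simple pole at $t_i$. Differentiation along that eigenspace does not raise the order, so eq.(8) has at most a double pole.

Otherwise $m_i=1$, and the component of $\nabla u$ along $e$ is $-t\,e\lambda/(2d^2)+O(d^{-1})$. The first two terms of eq.(8) contribute $(\frac14+1)t^2(e\lambda)^2d^{-4}$, and all other contributions are $O(d^{-3})$. Since $d=\lambda(t-t_i)$ and $et_i=e\lambda/\lambda^2$, this proves (b).

For (c), choose Cartesian axes that diagonalize $\nabla^2S_0$ at $y$. Let subscripts on $S$ and on $\alpha=\log a$ denote $y$-derivatives of $S_0$ and $\alpha$. Put

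$$s_j=t/d_j,\qquad z_i=\partial_{y_i}u=\alpha_i-\tfrac12\sum_jS_{ijj}s_j.$$

We have $\dot s_i=d_i^{-2}$, and the chain rule gives

$$G=\sum_i\dot s_i\Big[z_i^2+\alpha_{ii}-\tfrac12\sum_jS_{iijj}s_j+\tfrac12\sum_{j,l}S_{ijl}^2s_js_l-\sum_lS_{iil}s_lz_l\Big].$$

The last term sums to $2\sum_ls_lz_l\dot z_l$. Hence

$$G=\frac{d}{dt}\Big[\sum_is_i(z_i^2+\alpha_{ii})-\tfrac14\sum_{i,j}S_{iijj}s_is_j+\tfrac16\sum_{i,j,l}S_{ijl}^2s_is_js_l\Big].$$

The derivative of a rational function has no residues. ∎

A single ray already restricts the potential.

**Lemma 2.** *Let $F$ be admissible. Suppose that $F(c/J)=G$ for small $t$ on a regular ray with $\ell\geq1$, where $c>0$. Then all focal times have the same multiplicity $k$, and one of the following holds.*

- (A) *$F=\gamma_0+\gamma_2\rho^{2/k}$ with $\gamma_2\ne0$, $\ell=1$, and the pole of $G$ is double.*
- (B) *$F=\gamma_0+\gamma_1\rho^{1/k}+\gamma_2\rho^{2/k}$ with $\gamma_1\gamma_2\ne0$, $\ell=2$, and both poles are double.*
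- (C) *$F$ is a polynomial of degree four, $k=1$, and all poles have order four.*

*Proof.* Let $k$ be the greatest common divisor of the $m_i$. Write $J/c=P^k$, where $P$ is a real polynomial with $P(0)>0$. Its roots have multiplicities $n_i=m_i/k$.

Put $\Phi(s)=F(e^s)$, and continue the identity $\Phi(-k\log P)=G$ around each $t_i$. This shows that $\Phi$ has the periods $2\pi\mathrm i\,kn_i$, and therefore the period $2\pi\mathrm i\,k$. So $\Phi(s)=\varphi(e^{s/k})$, where $\varphi$ is meromorphic on $\mathbb C\setminus\{0\}$ and $\varphi(1/P)=G$.

The function $1/P$ takes every nonzero value. By Lemma 1(a), $\varphi$ has no poles, is bounded near $0$, and grows at most polynomially. It is thus a polynomial of some degree $d\ge1$, and $G$ has a pole of order $dn_i$ at $t_i$.

By Lemma 1(b,c), this order is two or four. If it is four at one focal time, then $m_i=1$ there. Hence $k=1$ and $d=4$, which forces every $n_j=1$. This is (C).

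Otherwise $dn_i=2$ for all $i$, so $n_i=1$ and $d=2$. The absence of residues gives

$$\frac{\gamma_1}{P}+\frac{\gamma_2}{P^2}=\gamma_2\sum_i\frac1{P'(t_i)^2(t-t_i)^2}.$$

The numbers $P'(t_i)$ are real, so the right side decays exactly like $t^{-2}$. Therefore $\deg P=1$ if $\gamma_1=0$, and $\deg P=2$ if $\gamma_1\ne0$. ∎

## 4. Momenta as coordinates

Near a regular point, the momenta $p=\nabla S_0$ fill a submanifold $\Sigma\subset\mathbb R^n$. Its tangent space is the range of $\nabla^2S_0$. The level sets of $\nabla S_0$, which we call *leaves*, are open pieces of affine spaces normal to $\Sigma$.

The function $T=p\cdot y-S_0$ is constant on each leaf and satisfies $dT=y\cdot dp$. Regarding $T$ as a function on $\Sigma$, we can write the rays as

$$x=tp+\nabla T(p)+\nu,\qquad \nu\perp\Sigma.$$

Let $\mathrm{II}$ and $A_\nu$ be the second fundamental form and the shape operator of $\Sigma$. Move $p$ along a tangent vector $X$, keeping $\nu$ parallel in the normal bundle. Then

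$$dx=(t-K)X+\mathrm{II}(X,\nabla T),\qquad K=A_\nu-\nabla^2T. \tag{9}$$

Thus $\nabla^2S=(t-K)^{-1}$ on the tangent space of $\Sigma$. The eigenvalues of $K$ are the focal times, and $K$ is affine in $\nu$.

By eq.(9), a function $h(p,\nu)$ has spatial gradient

$$\nabla h=\nabla_\nu h+(t-K)^{-1}Z_h,\qquad \langle Z_h,X\rangle=Xh-\langle \mathrm{II}(X,\nabla T),\nabla_\nu h\rangle. \tag{10}$$

If $h$ is affine in $\nu$, so is $Z_h$.

When $\Sigma$ is a curve $p(\theta)$ parametrized by arc length, these formulas give

$$t_1=p''\cdot\nu-T'',\qquad \delta_1=p'''\cdot\nu-T'''-|p''|^2T'. \tag{11}$$

If $\delta_1$ is independent of $\nu$, then $p'''$ is tangent to $\Sigma$. In that case $|p''|$ is a constant $\chi$, and $\Sigma$ is a line or a circle.

## 5. Potentials with one or two powers

We now prove Theorem 1. If $\nabla^2S\not\equiv0$, Lemma 2 applies and gives (A) or (B). The form of $F$ fixes both the case and $k$.

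**Case (B) is impossible.** Put

$$h=t_1+t_2,\qquad \tau=t_2-t_1,\qquad \sigma=(2t-h)/\tau,$$

so that $\rho^{-1/k}=c(y)(\sigma^2-1)$. Use the identity

$$\frac1{(\sigma^2-1)^2}=\frac14\Big[\frac1{(\sigma-1)^2}+\frac1{(\sigma+1)^2}\Big]-\frac1{2(\sigma^2-1)}.$$

The residues of $G$ vanish only if $c=\gamma_2/2\gamma_1$. So $R$ is a fixed multiple of $f(\sigma)=|\sigma^2-1|^{-k/2}$, and

$$\frac{f''}f|\nabla\sigma|^2+\frac{f'}f\Delta\sigma=\gamma_0+C\Big[\frac1{(\sigma-1)^2}+\frac1{(\sigma+1)^2}\Big],\qquad C=\frac{\gamma_1^2}{\gamma_2}\ne0. \tag{12}$$

Along a ray, $\nabla\sigma$ and $\Delta\sigma$ are rational in $t$, with poles only at $\sigma=\pm1$. At $\sigma=0$ we have $f'=0$ and $f''/f=k$. On every ray, therefore,

$$|\nabla\sigma|^2\big|_{\sigma=0}=N:=(\gamma_0+2C)/k. \tag{13}$$

We first show that $\tau$ is constant on each leaf. The function $h=\operatorname{tr}K/k$ is affine in $\nu$. The function $q=\tau^2=\frac2k|K-\frac h2\mathrm{Id}|^2$ is a nonnegative polynomial in $\nu$ of degree at most two. At $\sigma=0$ we have $\nabla\sigma=-\nabla h/\tau$ and $(t-K)^2=q/4$. Equations (10) and (13) then give

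$$Nq^2=|\nabla_\nu h|^2q+4|Z_h|^2.$$

Suppose that $q$ is nonconstant on some leaf. The right side has degree at most two in $\nu$, so $N=0$. Moreover $a_\infty$ is a fixed multiple of $q^{k/2}$, so Lemma 1(a) gives

$$\gamma_0=\Delta_\nu q^{k/2}/q^{k/2}.$$

This rational function tends to zero along a line on which $q$ grows quadratically, so $\gamma_0=0$. Then $C=0$ by eq.(13), a contradiction.

Next, each $e_j\sigma$ is affine in $t$. If $e_j$ belongs to the focal time $t_i$, then $e_jt_i=0$ by Lemma 1(b), so $e_j\sigma$ vanishes at $t=t_i$. If $e_j$ is tangent to a leaf, then $e_j\tau=0$, so $e_j\sigma$ is independent of $t$. In both cases $d_j^{-1}e_j\sigma$ is independent of $t$. Hence $|\nabla\sigma|^2=N$ everywhere, and $N>0$ because $C\ne0$.

Equation (12) now gives $\Delta\sigma=H(\sigma)$, where $H$ is an odd rational function that is regular at $0$. We use Segre's theorem [8]: if a function on a Euclidean domain has gradient of constant nonzero length and Laplacian depending only on its value, its level sets are pieces of parallel hyperplanes, concentric spheres or coaxial spherical cylinders.

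Thus either $H=0$, or $H=jN/(\sigma-\sigma_0)$ with $j\ge1$. The second function cannot be both odd and regular at $0$. So the left side of eq.(12) equals $Nf''/f$. This has residue $Nk^2/4$ at $\sigma=1$, whereas the right side has none. Case (B) is therefore impossible.

For case (A) we need a separation lemma.

**Lemma 3.** *Let $b(\xi,\eta)>0$, where $\xi$ lies in a Riemannian manifold and $\eta$ in a Euclidean domain. Suppose that*

$$\Delta_\xi b=\gamma b^{1+\mu}+c_1b,\qquad \Delta_\eta b=c_0b,$$

*with constants $\gamma\neq0$, $\mu>0$, $c_0$ and $c_1$. Then $\nabla_\eta b=0$ and $c_0=0$.*

*Proof.* Commuting the two Laplacians gives $\Delta_\eta b^{1+\mu}=c_0b^{1+\mu}$. With $\beta=\log b$, this reads $|\nabla_\eta\beta|^2=-c_0/(1+\mu)$. So $\Delta_\eta\beta=c_0-|\nabla_\eta\beta|^2$ is also constant. Bochner's identity gives $\nabla_\eta^2\beta=0$. Then $c_0=|\nabla_\eta\beta|^2=-c_0/(1+\mu)$, so both vanish. ∎

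**Case (A).** Here $K=t_1\,\mathrm{Id}$ for an open set of $\nu$.

If $k\ge2$, then $\Sigma$ is totally umbilic, so it is a piece of a $k$-plane or a round $k$-sphere. Also $\nabla^2T$ is a multiple of the metric. On a plane this makes $T$ a multiple of $|p|^2$ plus an affine function. On a sphere it makes $T$ the restriction of an affine function.

If $k=1$, then $\delta_1=0$ by Lemma 1(b). Equation (11) shows that $\Sigma$ is a line or a circle with $T'''+\chi^2T'=0$, and the same conclusions follow.

Write $x=(x',x'')$. Up to equivalence, the two solutions of eq.(7) are

$$S=|x'|^2/2t,\qquad R=|t|^{-k/2}b(\xi,\eta),\qquad \xi=x'/t,\quad\eta=x'',$$

$$S=cr-c^2t/2,\qquad R=r^{-k/2}b(\xi,\eta),\qquad \xi=x'/r,\quad\eta=(r-ct,x'').$$

They give, respectively,

$$G=\frac1{t^2}\frac{\Delta_\xi b}{b}+\frac{\Delta_\eta b}b,\qquad G=\frac1{r^2}\Big(\frac{\Delta_\xi b}b-\frac{k(k-2)}4\Big)+\frac{\Delta_\eta b}b. \tag{14}$$

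Compare these with $F=\gamma_0+\gamma_2\rho^{2/k}$, varying $t$ or $r$ at fixed $(\xi,\eta)$. Lemma 3 yields $\gamma_0=0$ and $b=b(\xi)$. We obtain eqs.(4) and (5), with $2g=\gamma_2$.

Conversely, eq.(14) shows that these formulas define decoupled states. The equation for $b$ in eq.(4) has positive local solutions depending on one variable, which proves existence.

**The whole space.** Let $\Omega=\mathbb R^n\times I$. Each $R(\cdot,t)$ is real analytic, since it solves an analytic elliptic equation.

If eq.(5) holds locally, then $x'\cdot\nabla R+\frac k2R=0$ on all of $\mathbb R^n$. This forces $R=0$ at $x'=0$, which is excluded.

If eq.(4) holds locally, then $R$ is independent of $x''$. It is then a positive solution of $\Delta R=2gR^{1+4/k}$ on $\mathbb R^k$. For $g>0$ there is none, by the Keller–Osserman theorem for superlinear powers [9]. For $g<0$ and $k\le2$ there is none, because positive superharmonic functions are constant. For $g<0$ and $k\geq3$ there is none by Gidas and Spruck [10], since $1<1+4/k<(k+2)/(k-2)$. This completes the proof of Theorem 1. ∎

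## 6. Quartic potentials

We prove Theorem 2. Case (C) applies, and Lemma 1(b) gives $\gamma_4>0$.

Suppose that the rank is one. Write $D=t-t_1$ and $\rho=b^2/|D|$, so that $a_\infty=b$. The leading pole gives $\gamma_4b^8=\frac54\delta_1^2$. Since $\delta_1$ is affine in $\nu$, Lemma 1(a) gives

$$\gamma_0=\frac{\Delta_\nu b}{b}=-\frac3{16}\frac{|\nabla_\nu\delta_1|^2}{\delta_1^2}.$$

The right side is constant only if $\nabla_\nu\delta_1=0$. So $\gamma_0=0$, $b=b(\theta)$, and $\Sigma$ is a line or a circle of curvature $\chi$.

Put $w=-\delta_1=T'''+\chi^2T'$. For a circle, let $\nu_1$ be the outward radial component of $\nu$, and put $\xi=\nu_1-\chi T$. By eq.(9), the Euclidean metric at fixed time is $D^2d\theta^2+d\xi^2$, apart from directions on which nothing depends. Also $D_\theta=w$ and $D_\xi=\chi$. For a line the same holds with $\chi=0$ and no $\xi$. Applying the Laplacian to $R=b|D|^{-1/2}$ gives

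$$G=\Big(\frac{b''}b+\frac{\chi^2}4\Big)D^{-2}-\Big(\frac{2wb'}b+\frac{w'}2\Big)D^{-3}+\frac54w^2D^{-4}.$$

Comparison with $F(b^2/|D|)$ yields $\gamma_1=0$ and

$$w=\beta b^4,\qquad b'=\lambda b^3,\qquad \chi^2/4=(\gamma_2-3\lambda^2)b^4, \tag{15}$$

where $\beta^2=4\gamma_4/5$ and $\lambda=-\operatorname{sgn}(D)\,\gamma_3/4\beta$.

If $\gamma_3\ne0$, then $b$ is nonconstant. Hence $\chi=0$ and $\gamma_2=3\lambda^2=15\gamma_3^2/64\gamma_4$. If $\gamma_3=0$, then $b$ is constant and $\gamma_2\geq0$, with a circle exactly when $\gamma_2>0$. Conversely, in each of these cases we solve eq.(15) and then $T'''+\chi^2T'=w$. This produces a decoupled state.

Now let $\gamma_1=\gamma_2=\gamma_3=0$ and suppose that $\ell\ge2$. At the largest focal time $t_\ell$, the residue of $G$ is a nonzero multiple of

$$\frac{d^3}{dt^3}\prod_{j<\ell}(t-t_j)^{-4}\Big|_{t=t_\ell}.$$

Every term in the Leibniz expansion is negative, which contradicts Lemma 1(c). So the rank is one, $\chi=0$, and $b$ and $w$ are constant. Up to equivalence, $T=w\theta^3/6$. Then $x_1=t\theta+w\theta^2/2$ and $D=t+w\theta$. Integrating $\partial_{x_1}S=\theta$ together with eq.(7) gives eq.(6). ∎

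Quartic potentials are exceptional even on the whole line. Take

$$V=\varepsilon+\tfrac18\rho^2(1-\rho)(3-5\rho),$$

and define $\eta>0$ by $\eta+\log\eta=x+\log t$. Direct substitution shows that

$$\psi=(1+\eta)^{-1/2}\exp i\Big(\frac{\eta^2+2\eta}{2t}-\varepsilon t\Big)$$

is a bounded decoupled state on $\mathbb R\times(0,\infty)$.

## 7. Time-dependent energy

We prove Theorem 3, starting from

$$2g\rho^\kappa-G=2\varepsilon(t). \tag{16}$$

Suppose first that $\nabla\rho=0$ on an open set. By the continuity equation, $\Delta S$ depends only on $t$. So does $|\nabla^2S|^2=-(\partial_t+\nabla S\cdot\nabla)\Delta S$. The identity

$$\tfrac12\Delta|\nabla^2S|^2=|\nabla^3S|^2+\nabla^2S:\nabla^2\Delta S \tag{17}$$

then gives $\nabla^3S=0$. This is alternative 2.

Otherwise we work near a regular point with $\nabla a\ne0$. On an open dense set, each focal time is either locally constant in $y$ (*fixed*) or has nonzero differential (*moving*). If there are no focal times, eq.(16) shows that $\varepsilon$ is constant.

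Differentiating eq.(16) in $y$ shows that $\rho^\kappa$ is rational in $t$. Hence $\varepsilon$ is rational, and its poles can lie only at fixed focal times.

At a moving focal time, $2g\rho^\kappa$ and $G$ therefore have the same principal part. Since $\kappa\ne4$, Lemma 1 gives $\kappa m_i=2$, and the vanishing residue gives

$$\sum_{j\ne i}\frac{m_j}{t_i-t_j}=0. \tag{18}$$

Let a dot denote any directional derivative in $y$. Differentiate eq.(18), multiply by $m_i\dot t_i$, and sum over the moving times. The result is

$$\sum_{i<j}m_im_j\frac{(\dot t_i-\dot t_j)^2}{(t_i-t_j)^2}=0.$$

So if one focal time moves, all of them do. Equation (18) at the largest one then forces $\ell=1$. In this case $\varepsilon$ has no poles and is bounded at infinity, so it is constant.

It remains to treat the case in which all focal times are fixed. Equation (17) again shows that $S$ is quadratic in $x$. Thus $G$ is a combination of $1$ and the functions $(t-t_i)^{-2}$, with coefficients depending on $y$. Differentiating eq.(16) in $y$ shows that $J^{-\kappa}$ is also such a combination. Its poles are therefore double and have no residue, and eq.(18) at the largest pole gives $\ell=1$.

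With $k=m_1$, we have $\kappa=2/k$, and $S=|x'|^2/2t$ up to equivalence. By eq.(14),

$$2\varepsilon(t)=t^{-2}\big(2gb^{4/k}-\Delta_\xi b/b\big)-\Delta_\eta b/b.$$

Both coefficients must be constant. Lemma 3 gives $b=b(\xi)$ and $\varepsilon=\omega/t^2$, which is alternative 3. ∎

## 8. Bohmian Klein–Gordon equation

Let $\phi=Re^{iS}$, with $R>0$, solve $\Box\phi+U(|\phi|^2)\phi=0$ on an open subset of $\mathbb R^{1,n}$. Here $\Box=\partial_0^2-\Delta$, and $U$ includes the mass term. Suppose that

$$\Box R+\big(U(R^2)-M^2\big)R=0 \tag{19}$$

for a constant $M\ge0$. The field equation then reduces to

$$\partial S\cdot\partial S=M^2,\qquad \partial\cdot(R^2\partial S)=0.$$

For $M=0$, eq.(19) says that $R$ satisfies the field equation itself.

**Theorem 4.** *Let $U$ be admissible. Assume that it is neither a polynomial of degree four nor of the form $\gamma_0+\gamma_1\rho^{1/k}+\gamma_2\rho^{2/k}$ with $\gamma_2\neq0$ and $k\in\{1,\dots,n\}$. Then eq.(19) implies $\Box S=0$. If $M>0$, then $S$ is locally affine.*

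*Proof.* If $M=0$, put $\Theta=S$. If $M>0$, add a space coordinate $\zeta$ and put $\Theta=S+M\zeta$. In both cases $\partial\Theta$ is null and $\partial\cdot(R^2\partial\Theta)=0$.

Near a point where $\partial\Theta\ne0$, choose null coordinates $(t,s,x)$ with $\Box=2\partial_t\partial_s-\Delta_x$ and $\Theta_s\ne0$. A level set $\Theta=c$ is a graph $s=\Lambda(x,t)$, and the null condition gives $\Lambda_t+\frac12|\nabla\Lambda|^2=0$.

Let $A(x,t)$ be the value of $R/|\Theta_s|$ on this graph. Apply $\Box$ to the identity $R\,\delta(\Theta-c)=A\,\delta(s-\Lambda)$. We obtain

$$(\Box R)\,\delta(\Theta-c)=(2A_t+2\nabla A\cdot\nabla\Lambda+A\Delta\Lambda)\,\delta'(s-\Lambda)-(\Delta A)\,\delta(s-\Lambda).$$

Thus $(\Lambda,A^2)$ solves eq.(7), and $\Delta A/A=-\Box R/R=U(R^2)-M^2$.

A null gradient is parallel along its own integral curves, so $\Theta_s$ is constant on each ray. Hence $R^2$ is a constant multiple of $1/J$ on each ray. Lemma 2, applied to $F=U-M^2$, now forces $\nabla^2\Lambda=0$.

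It follows that $R$ is constant along the rays, and the continuity equation gives $\Box S=0$. This also holds in the interior of the set $\partial\Theta=0$, and therefore everywhere by continuity. For $M>0$ the level sets of $\Theta$ are hyperplanes, so $S$ is affine. ∎

The statement made in [2] for the linear equation $U=m^2$ is false in three space dimensions. In cylindrical coordinates $(r,\vartheta,x_3)$ with $|\vartheta|<\pi$, take

$$R=r^{-1/2}\cos(\vartheta/2)\,e^{mx_3},\qquad S=x_0-r.$$

Both $R$ and $Re^{iS}$ solve the Klein–Gordon equation, but $\Box S=1/r$.

The conclusion also fails for $U=2g\rho^{2/k}$ with $k<n$. There we take $S=x_0-r$ and the amplitude of eq.(5).

## 9. Concluding remarks

The decoupling proposed in [2] is very restrictive. For admissible potentials other than quartic polynomials, it yields only boosted standing waves, together with eqs.(4) and (5) at the powers $\rho^{2/k}$. The quadratic phase found in [2] is the phase of eq.(4) with $k=1$. Within this class it is realized only by the quintic equation.

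Some hypothesis on $V$ is needed. By Lemma 1, any potential that admits a decoupled state with $\nabla^2S\neq0$ is algebraic on an interval, and algebraic potentials with branch points do occur. In cylindrical coordinates on $\mathbb R^3$ with $r>1$, the pair

$$\rho=\frac1{r(r-1)},\qquad S=\sqrt{(r-1)^2+x_3^2}-\frac t2$$

solves eq.(7), with $G=\frac14r^{-2}+\frac34(r-1)^{-2}$. This is a real analytic function of $\rho>0$, but it is not admissible.

Three questions remain outside these results. We have not treated constant $V$, where the problem is linear and close to Friedlander's. We have not decided whether a quartic polynomial other than a constant plus $g\rho^4$ can support a Hessian of rank two or more. Nor have we determined which of the two-power and quartic exceptions in Theorem 4 actually occur.

## References

1. D. Bohm, Phys. Rev. **85**, 166 (1952).
2. A. I. Arbab, *Bohmian quantum mechanics revisited*, arXiv preprint (October 2017).
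3. S. A. Hojman and F. A. Asenjo, *Quantum particles that behave as free classical particles*, arXiv:2007.02176.
4. I. Yehorchenko, *Ansatzes and exact solutions for nonlinear Schrödinger equations*, arXiv:1412.1889.
5. S. C. Anco, W. Feng and T. Wolf, *Exact solutions of semilinear radial Schrödinger equations by separation of group foliation variables*, arXiv:1408.3751.
6. F. Merle, Duke Math. J. **69**, 427 (1993).
7. F. G. Friedlander, *Simple progressive solutions of the wave equation*, Proc. Cambridge Philos. Soc. **43**, 360 (1947).
8. B. Segre, Atti Accad. Naz. Lincei Rend. **27**, 203 (1938). See also T. E. Cecil and P. J. Ryan, arXiv:2411.04231, Theorem 2.6.
9. J. B. Keller, Comm. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).
10. B. Gidas and J. Spruck, Comm. Pure Appl. Math. **34**, 525 (1981).
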